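\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{myalgorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\tab}{\mathsf{tab}}
\newcommand{\MatN}{\mathsf{Mat}_{m,n}(\mathbb{Z}_{\geq 0})}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\op}{\texttt{(}}
\newcommand{\cl}{\texttt{)}}

\begin{document}
\pagestyle{plain}
\title{Bicrystalline Ideals via Linear Inequalities}
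\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Price--Stelzer--Yong that one can decide whether an ideal is \emph{bicrystalline}. Crystal moves on matrices are governed by two nested families of linear inequalities. Taking a minimal solution shows that an initial ideal generated in degrees at most $d$ only needs to be inspected in degrees at most $2d-1$. The same inequalities yield their test set theorem and a direct proof of their generalized Littlewood--Richardson rule.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

B.~Buchberger's theory of Gr\"obner bases replaces an ideal by a set of monomials. M.~Kashiwara's theory of crystals \cite{Kashiwara} replaces a representation by a graph. When a group preserves an ideal, both replacements are available, and one would like them to be compatible.

A.~Price--A.~Stelzer--A.~Yong \cite{PSY1, PSY} made this precise for ideals in the coordinate ring of $m\times n$ matrices that are stable under a Levi subgroup of $GL_m\times GL_n$. They call such an ideal \emph{bicrystalline} if its standard monomials are preserved by the crystal operators of M.~van Leeuwen \cite{vL} and V.~I.~Danilov--G.~A.~Koshevoi \cite{DK}. In that case, irreducible multiplicities can be found by counting standard monomials. For a multiplicity rule in the related setting of quiver loci, see I.~Cavey--A.~Hardt--A.~Yong \cite{CHY}.

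The bicrystalline property imposes conditions in every degree. Nevertheless, the main theorem of \cite{PSY}, its Theorem~3.1, says that the property is decidable, either for a given term order or over all term orders. We give a simpler proof, and a smaller bound on the degrees to be examined.

\subsection{Motivating examples}
Both ideals below are taken from \cite[Section~2]{PSY}. We use a term order that selects the antidiagonal term of a minor.

\begin{example}[A determinant]\label{exa:det}
Let $I=\langle z_{11}z_{22}-z_{12}z_{21}\rangle$, with the action of $GL_2\times GL_2$. The initial ideal is $\langle z_{12}z_{21}\rangle$. Its generator is an isolated vertex of the crystal graph, and its four cubic monomials form a connected component. By Theorem~\ref{thm:bound}, this already proves that $I$ is bicrystalline.
\end{example}

\begin{example}[A minor that skips a column]\label{exa:skip}
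Let $I=\langle z_{11}z_{23}-z_{13}z_{21}\rangle$, with the action of $GL_2\times(\C^\times)^3$. The generator $z_{13}z_{21}$ of the initial ideal is again an isolated vertex. However, a crystal operator sends the standard monomial $z_{12}z_{21}z_{23}$ to the nonstandard monomial $z_{12}z_{21}z_{13}$. Here $d=2$, and the first failure is in degree $2d-1$.
\end{example}

\subsection{The method}
To our knowledge, the only earlier proof of decidability is that of \cite{PSY}. It reduces the problem to the construction of \emph{test sets}. To verify the construction, \cite[Section~3.2]{PSY} shrinks a matrix towards a generator of the initial ideal without changing where an operator acts. The generator is embedded in a bracket tableau by a placement rule, and three kinds of brackets are followed through a sequence of conversions. The outcome is checked in two cases for a lowering operator, and the argument is then adapted to raising operators.

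We retain from \cite{PSY} the idea of shrinking towards a generator, but we do not construct the smaller matrix. We describe a crystal move by the greatest common divisor of the two monomials it joins. The possible exponents are the solutions of a system of linear inequalities, the same for raising as for lowering; up to conventions, these are the inequalities of \cite{vL}. The new point is that \emph{any} minimal solution above a given matrix is small, because all of its excess lies in two tight inequalities. This observation replaces the bracket tableaux and the case analysis, and test sets are no longer needed for decidability.

\subsection{Summary of results; organization}
Section~\ref{sec:defs} contains the definitions. In Section~\ref{sec:alg} we deduce decidability (Theorem~\ref{thm:main}) from the degree bound (Theorem~\ref{thm:bound}), and then prove the bound. The outside ingredients are Buchberger's algorithm and the enumeration of initial ideals, both also used in \cite{PSY}. No result of \cite{PSY1, PSY} is assumed.

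The proof of the main theorem ends with Section~\ref{subsec:proof}. As further uses of the inequalities, we recover the test set theorem \cite[Theorem~3.6]{PSY} in Section~\ref{subsec:test} and the multiplicity rule \cite[Theorem~5.4]{PSY} in Section~\ref{sec:LR}. Section~\ref{sec:concluding} poses a problem.

\section{Bicrystalline ideals}\label{sec:defs}

\subsection{Notation and preliminaries}
Let $R=\C[Z]$, where $Z=[z_{ij}]$ is an $m\times n$ matrix of variables. A matrix $M\in\MatN$ encodes the monomial $z^M=\prod z_{ij}^{M_{ij}}$, of degree $|M|=\sum M_{ij}$. We compare matrices entrywise, so $M\leq N$ means that $z^M$ divides $z^N$. The exponent matrix of $z_{ij}$ is $E_{ij}$.

For an ideal $I\subseteq R$ and a term order $\prec$, write $\init_\prec I$ for the initial ideal, and set
\[\Std_\prec I=\{M\in\MatN : z^M\notin\init_\prec I\}.\]
These matrices, and their monomials, are \emph{standard}. The standard monomials form a basis of $R/I$. Given generators of $I$, Buchberger's algorithm computes generators of $\init_\prec I$ and decides membership in $I$; see \cite{CLO}. As usual for such algorithms, input coefficients lie in a subfield of $\C$ with exact arithmetic, and a given term order comes with a procedure for comparing monomials.

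A \emph{Levi datum} is a pair of sets
\[\bI=\{0=i_0<\dots<i_r=m\},\qquad \bJ=\{0=j_0<\dots<j_s=n\}.\]
The intervals $[i_{\alpha-1}+1,i_\alpha]$ and $[j_{\beta-1}+1,j_\beta]$ are its \emph{blocks}. Let $\bL=L_\bI\times L_\bJ$ be the group of pairs $(A,B)\in GL_m\times GL_n$ that are block diagonal with these blocks. It acts on $R$ through the substitutions $g(Z)\mapsto g(AZB^t)$.

\subsection{Main definitions}
Read the columns of $M\in\MatN$ from left to right, each from top to bottom, and write $M_{ij}$ copies of $i$ on reaching position $(i,j)$. The result is the word $\row(M)$. Put $\col(M)=\row(M^t)$.

Fix $1\leq i<m$. The \emph{bracket word} of $M$ is obtained from $\row(M)$ by writing $\cl$ for $i$, writing $\op$ for $i+1$, and omitting the other letters. Pair the brackets in the usual way.
\begin{itemize}
\item If the rightmost unpaired $\cl$ comes from column $j$, then $f_i^\row(M)=M-E_{ij}+E_{i+1,j}$.
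\item If the leftmost unpaired $\op$ comes from column $j$, then $e_i^\row(M)=M+E_{ij}-E_{i+1,j}$.
\end{itemize}
When the required bracket does not exist, the value is $\varnothing$. Conjugating by transposition defines $f_j^\col$ and $e_j^\col$ for $1\leq j<n$. The row operators with $i\notin\bI$ and the column operators with $j\notin\bJ$ are \emph{admissible}.

\begin{definition}[{\cite[Section~2.2]{PSY}}]\label{def:bic}
A set $\mathcal S\subseteq\MatN$ is \emph{$(\bI,\bJ)$-bicrystal closed}, or just \emph{closed}, if every admissible operator maps $\mathcal S$ into $\mathcal S\cup\{\varnothing\}$. An ideal $I$ is \emph{$(\bI,\bJ,\prec)$-bicrystalline} if it is $\bL$-stable and $\Std_\prec I$ is closed.
\end{definition}

\section{Deciding the bicrystalline property}\label{sec:alg}

\begin{theorem}[{\cite[Theorem~3.1]{PSY}}]\label{thm:main}
There is an algorithm that takes generators of an ideal $I\subseteq R$ and a Levi datum $(\bI,\bJ)$, and decides whether $I$ is $(\bI,\bJ,\prec)$-bicrystalline for some term order $\prec$. If a term order is supplied, it decides the property for that order.
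\end{theorem}

\subsection{The algorithm}
To pass from one term order to all of them, we use a standard result of T.~Mora--L.~Robbiano and K.~Fukuda--A.~Jensen--R.~Thomas.

\begin{theorem}[\cite{MR, FJT}]\label{thm:fan}
A polynomial ideal has finitely many initial ideals. From generators of the ideal, one can compute monomial generators for each of them.
\end{theorem}

Our main contribution is the next statement.

\begin{theorem}[The degree bound]\label{thm:bound}
Suppose $\init_\prec I$ is generated by monomials of degree at most $d$, where $d\geq 1$. Then $\Std_\prec I$ is closed if and only if the finite set
\begin{equation}\label{eqn:finite}
\{M\in\Std_\prec I : |M|\leq 2d-1\}
\end{equation}
is closed.
\end{theorem}

\begin{myalgorithm}\label{alg:main}
The input is as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[1.] Let $A$ and $B$ be block diagonal matrices whose blocks are filled with new indeterminates. For each generator $g$ of $I$, expand $g(AZB^t)$ as a polynomial in these indeterminates, with coefficients in $R$. If some coefficient is not in $I$, output \texttt{false}.
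\item[2.] Compute $\init_\prec I$ if $\prec$ is supplied. Otherwise, compute all initial ideals of $I$.
\item[3.] Output \texttt{true} if the set \eqref{eqn:finite} is closed for at least one ideal from Step~2, and \texttt{false} if not.
\end{enumerate}
\end{myalgorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ideal $I$ is $\bL$-stable if and only if, for each generator $g$, the polynomial map $(A,B)\mapsto g(AZB^t)+I\in R/I$ vanishes on $\bL$. As $\bL$ is Zariski dense in the vector space of block diagonal pairs, this means that all coefficients of the map vanish. So Step~1 decides stability. Step~2 is effective by Buchberger's algorithm and Theorem~\ref{thm:fan}. Step~3 is a finite check, and its answer is correct by Theorem~\ref{thm:bound}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}\label{subsec:proof}
Fix $1\leq i<m$ and $1\leq j\leq n$. Let $\mathcal K_{ij}$ be the set of $C\in\MatN$ whose entries $a_k=C_{ik}$ and $b_k=C_{i+1,k}$ satisfy
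\begin{align}
b_k+\dots+b_{j-1}&\leq a_{k+1}+\dots+a_j &&(1\leq k<j),\label{eqn:west}\\
a_{j+1}+\dots+a_k&\leq b_j+\dots+b_{k-1} &&(j<k\leq n).\label{eqn:east}
\end{align}
The first lemma restates the bracket rule in the manner of \cite{vL}.

\begin{lemma}\label{lemma:moves}
For $C\in\MatN$,
\[f_i^\row(C+E_{ij})=C+E_{i+1,j}\iff C\in\mathcal K_{ij}\iff e_i^\row(C+E_{i+1,j})=C+E_{ij}.\]
\end{lemma}

\begin{proof}
Cut the bracket word of $C$ in the middle of column $j$, into
\[u=\cl^{a_1}\,\op^{b_1}\cdots\op^{b_{j-1}}\,\cl^{a_j}\quad\text{and}\quad
v=\op^{b_j}\,\cl^{a_{j+1}}\cdots\cl^{a_n}\,\op^{b_n}.\]
The bracket words of $C+E_{ij}$ and $C+E_{i+1,j}$ are $u\,\cl\,v$ and $u\,\op\,v$.

A $\cl$ directly after an unpaired $\cl$ is unpaired. Hence $f_i^\row$ acts on $C+E_{ij}$ in column $j$ exactly when the middle bracket of $u\,\cl\,v$ is the rightmost unpaired $\cl$. This happens if and only if $u$ by itself has no unpaired $\op$ and $v$ by itself has no unpaired $\cl$. By mirror symmetry, the same two conditions say that $e_i^\row$ acts on $C+E_{i+1,j}$ in column $j$.

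The first condition says that no suffix of $u$ has more $\op$ than $\cl$, which is \eqref{eqn:west}. The second says that no prefix of $v$ has more $\cl$ than $\op$, which is \eqref{eqn:east}.
\end{proof}

Write $\Sigma(G)$ for the sum of the entries of $G$ in rows $i$ and $i+1$.

\begin{lemma}\label{lemma:minimal}
If $G\in\MatN$ and $G\leq C\in\mathcal K_{ij}$, then there is $D\in\mathcal K_{ij}$ with $G\leq D\leq C$ such that $D-G$ is supported in rows $i,i+1$ and $|D-G|\leq\Sigma(G)$.
\end{lemma}

\begin{proof}
Let $D$ be minimal among the elements of $\mathcal K_{ij}$ between $G$ and $C$. If $D$ exceeds $G$ at some position, then lowering that entry by $1$ violates an inequality. So the position occurs on the right side of an inequality that is tight (an equality) for $D$. No position occurs on both a left side and a right side in \eqref{eqn:west}--\eqref{eqn:east}. Thus $D$ agrees with $G$ on all left sides, as well as outside rows $i,i+1$.

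In each of the two families, take the longest tight inequality, if there is one. The right sides within a family are nested, so the chosen right sides cover the support of $D-G$. Hence $|D-G|$ is at most the sum of these right sides for $D$. By tightness this equals the sum of the chosen left sides, which is a sum of entries of $G$ in distinct positions of rows $i,i+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
($\Rightarrow$) The operators preserve degree.

($\Leftarrow$) Suppose an admissible operator $\varphi$ sends a standard matrix to a nonstandard one. By transposing, we may assume $\varphi\in\{e_i^\row,f_i^\row\}$. By Lemma~\ref{lemma:moves}, for some $j$ the move has the form
\[\varphi(C+E)=C+E',\qquad C\in\mathcal K_{ij},\quad \{E,E'\}=\{E_{ij},E_{i+1,j}\}.\]
Some generator of $\init_\prec I$ of degree at most $d$ divides $z^{C+E'}$. It does not divide $z^C$, since $C+E$ is standard. So it is $z^{G+E'}$, where $0\leq G\leq C$ and $|G|\leq d-1$.

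Take $D$ from Lemma~\ref{lemma:minimal}. Then $\varphi(D+E)=D+E'$ by Lemma~\ref{lemma:moves}. The matrix $D+E\leq C+E$ is standard, and $D+E'\geq G+E'$ is not. Since $|D+E|\leq 2|G|+1\leq 2d-1$, the set \eqref{eqn:finite} is not closed.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{example}
In Example~\ref{exa:skip} we have $(i,j)=(1,3)$, and the inequalities are $b_2\leq a_3$ and $b_1+b_2\leq a_2+a_3$. Here $z^G=z_{21}$ and $z^D=z^C=z_{12}z_{21}$. The factor $z_{12}$ cannot be dropped because the second inequality is tight.
\end{example}

\subsection{Test sets}\label{subsec:test}
A \emph{test set} for $(I,\prec,\varphi)$ is a finite set $\mathcal M$ of nonstandard matrices with this property: whenever $M$ is nonstandard and $\varphi(M)\neq\varnothing$, some $N\in\mathcal M$ satisfies $N\leq M$ and $\varnothing\neq\varphi(N)\leq\varphi(M)$. We state the next result for rows; transposing gives it for columns.

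\begin{corollary}[{\cite[Theorem~3.6]{PSY}}]\label{cor:test}
Let $\varphi\in\{e_i^\row,f_i^\row\}$, and let $z^H$ range over a finite set of generators of $\init_\prec I$. The matrices $N\geq H$ such that $N-H$ is supported in rows $i,i+1$ and $|N-H|\leq\Sigma(H)+1$ form a test set for $(I,\prec,\varphi)$.
\end{corollary}

\begin{proof}
Let $M\geq H$ and $\varphi(M)\neq\varnothing$. Write $M=C+E$ and $\varphi(M)=C+E'$ as above. Let $G$ be the entrywise minimum of $H$ and $C$, so that $G$ is $H$ or $H-E$. Take $D$ from Lemma~\ref{lemma:minimal} and put $N=D+E$. Then $H\leq N\leq M$ and $\varphi(N)=D+E'\leq\varphi(M)$. The conditions on $N-H$ hold since $N-H\leq (D-G)+E$ and $\Sigma(G)\leq\Sigma(H)$.
\end{proof}

\section{The rule for the irreducible multiplicities}\label{sec:LR}

\subsection{Statement of the rule}
The irreducible polynomial representations of $\bL$ are indexed by vectors $\nu=(\underline\lambda|\underline\mu)\in\mathbb Z_{\geq0}^{m}\times\mathbb Z_{\geq 0}^n$ that weakly decrease on each block. Let $c^V_\nu$ be the corresponding multiplicity in a representation $V$.

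Let $\tab(w)$ be the row insertion tableau of a word $w$, and put
\[\mathsf{RSK}(M)=(\tab(\row(M)),\tab(\col(M))).\]
Call a word \emph{$\bI$-LR} if, for each $i\notin\bI$, no suffix contains more letters $i+1$ than $i$. A tableau is $\bI$-LR if its column reading word (bottom to top, left to right) is. Define $\bJ$-LR likewise. Let $\mathcal{LR}(\bI,\bJ,\underline\lambda,\underline\mu)$ consist of the pairs $(P,Q)$ of semistandard tableaux in which $P$ is $\bI$-LR of content $\underline\lambda$ and $Q$ is $\bJ$-LR of content $\underline\mu$.

\begin{theorem}[{\cite[Theorem~5.4]{PSY}}]\label{thm:LR}
Let $I$ be $(\bI,\bJ,\prec)$-bicrystalline, and let $(V,\mathcal S)$ be either $(R/I,\Std_\prec I)$ or $(I,\MatN\smallsetminus\Std_\prec I)$. Then
\[c^V_{\underline\lambda|\underline\mu}=\#\{M\in\mathcal S:\mathsf{RSK}(M)\in\mathcal{LR}(\bI,\bJ,\underline\lambda,\underline\mu)\}.\]
\end{theorem}

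In \cite{PSY} this is derived from the filtered RSK rule of \cite{PSY1}. We argue directly, with a cancellation that is well known from work of P.~Littelmann \cite{Littelmann} and J.~Remmel--M.~Shimozono \cite{RS}; see also J.~Stembridge \cite{Stembridge} and \cite{vL}.

\subsection{Proof of Theorem~\ref{thm:LR}}
We need a weak form of the commutation of row and column operators \cite{DK, vL}.

\begin{lemma}\label{lemma:commute}
A row move does not change whether $\col(M)$ is $\bJ$-LR. A column move does not change whether $\row(M)$ is $\bI$-LR.
\end{lemma}

\begin{proof}
By transposition it suffices to prove the first claim. The condition on the letters $\ell,\ell+1$ of $\col(M)$ is $\max_k t_k\leq 0$, where
\[t_k=\sum_{h\geq k}M_{h,\ell+1}-\sum_{h>k}M_{h\ell}\qquad(1\leq k\leq m).\]
Compare $C+E_{ij}$ with $C+E_{i+1,j}$, for $C\in\mathcal K_{ij}$. If $j=\ell$, only $t_i$ changes, and for both matrices $t_i-t_{i+1}\leq a_{j+1}-b_j\leq0$ by \eqref{eqn:east}. If $j=\ell+1$, only $t_{i+1}$ changes, and for both matrices $t_{i+1}-t_i\leq b_{j-1}-a_j\leq 0$ by \eqref{eqn:west}. For other $j$, nothing changes. So the maximum is preserved.
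\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LR}]
By Lemma~\ref{lemma:moves} every move can be reversed, so both choices of $\mathcal S$ are closed. We work in one degree at a time, so that sums are finite. Let $\wt(M)$ list the row sums and then the column sums of $M$. Since the standard monomials form a weight basis of $R/I$, in both cases the character of $V$ is $\chi=\sum_{M\in\mathcal S}x^{\wt(M)}$.

Let $W$ be the group permuting the $m+n$ coordinates within blocks. Set
\[\rho=(m-1,\dots,0\,|\,n-1,\dots,0),\qquad \Delta_\gamma=\sum_{\sigma\in W}\mathrm{sgn}(\sigma)\,x^{\sigma\gamma}.\]
By the bialternant formula for Schur polynomials, the irreducible character indexed by $\nu$ is $\Delta_{\nu+\rho}/\Delta_\rho$. As $\chi$ is $W$-invariant,
\begin{equation}\label{eqn:alt}
\Delta_\rho\,\chi=\sum_{M\in\mathcal S}\Delta_{\wt(M)+\rho}.
\end{equation}

Suppose $\row(M)$ is not $\bI$-LR. Its shortest offending suffix determines $i\notin\bI$: the suffix begins with a letter $i+1$, and this letter is the rightmost unpaired $\op$. Write the unpaired brackets as $\cl^{p}\,\op^{q+1}$. A power of $e_i^\row$ or $f_i^\row$ turns them into $\cl^{q}\,\op^{p+1}$, giving $M^*\in\mathcal S$. The proof of Lemma~\ref{lemma:moves} shows that each move changes only the selected letter of the row word and preserves the pairing. Hence the offending suffix is unchanged, and $M^{**}=M$. The vectors $\wt(M)+\rho$ and $\wt(M^*)+\rho$ differ by exchanging coordinates $i$ and $i+1$. So these terms of \eqref{eqn:alt} cancel in pairs, or vanish when $M^*=M$.

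By Lemma~\ref{lemma:commute}, the admissible column moves preserve the set of remaining matrices. The transposed cancellation therefore removes those for which $\col(M)$ is not $\bJ$-LR. Each survivor has weight weakly decreasing on blocks. Dividing \eqref{eqn:alt} by $\Delta_\rho$, we find that $c^V_\nu$ counts the $M\in\mathcal S$ of weight $\nu$ such that $\row(M)$ is $\bI$-LR and $\col(M)$ is $\bJ$-LR.

To pass from words to tableaux, we use three facts from \cite[Chapters~2, 3 and~5]{Fulton}. A word $w$ is Knuth equivalent to the column reading word of $\tab(w)$. Knuth equivalence survives restriction to an interval of letters. It also preserves content and the property of being a reverse lattice word. Applied to each block, these show that $w$ is $\bI$-LR (or $\bJ$-LR) of a given content exactly when $\tab(w)$ is.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The test sets of Corollary~\ref{cor:test} reach degree $2d+1$, and \cite[Example~3.8]{PSY} shows that this can be unavoidable. A test set must account for every move that starts in the initial ideal. Theorem~\ref{thm:bound} only has to detect a move with exactly one end there. For such a move, the variable that changes is a factor of the generator, and this saves two degrees.

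The bound $2d-1$ is attained for $d=2$ by Example~\ref{exa:skip}. We do not claim that it is optimal for larger $d$; in particular, its proof makes no use of $\bL$-stability.

\begin{problem}
For $d\geq3$, what is the least integer that can replace $2d-1$ in Theorem~\ref{thm:bound} for all $m,n$ and all $\bL$-stable ideals?
\end{problem}

\end{document}
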